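\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{restated}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\SR}{\mathrm{SR}}
\newcommand{\eps}{\varepsilon}

\title{Approximately Optimal First-Price Auctions with Risk-averse Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fu, Hartline and Hoy (2013) proved that the first-price auction is a $5$-approximation to the optimal revenue for symmetric regular buyers whose utility is linear up to a cap and flat beyond it. They conjectured that the auction stays near-optimal under much more general risk aversion. We settle this question. For every strictly increasing concave utility with finite slope at zero, we determine the worst-case approximation ratio up to an absolute constant. The ratio is \emph{infinite} for exponential and for logarithmic utility, even with the best public reserve prices.

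We then show that keeping the reserves secret repairs the auction. For arbitrary concave utilities and regular distributions, possibly different for each buyer, a first-price auction with secret random reserves earns at least $1/59$ of the optimal revenue without positive transfers, in every equilibrium. Under non-increasing absolute risk aversion it earns $1/8$, for arbitrary distributions. Finally, we show that no constant is possible if both assumptions are dropped.
\end{abstract}

\section{Introduction}

For risk-neutral buyers with regular i.i.d.\ values, the first-price and second-price auctions with a reserve are both optimal \cite{Mye81}. Risk aversion breaks this picture. A risk-averse buyer raises her bid in a first-price auction to insure against losing, so that auction earns more than the second-price auction \cite{Holt80,RS81}. The optimal auction earns more still, but it is intricate and may charge buyers who lose \cite{Mat83,MR84}. It is natural to ask how much the seller gives up by running the first-price auction anyway.

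Fu, Hartline and Hoy \cite{FHH13} answered this for \emph{capacitated} utility $u(z)=\min\{z,C\}$. With two or more i.i.d.\ regular buyers, the loss is at most a factor of $5$. They wrote that ``it is natural to conjecture that the first-price auction will continue to perform nearly optimally well beyond our simple model,'' and they left the standard families of utility functions to future work. To our knowledge, no simple auction has been shown to be a constant approximation for regular distributions and general concave utility, or even for exponential utility.

The following observation explains our answer. Suppose that raising a bid improves the chance of winning from $90\%$ to $100\%$. A risk-neutral buyer will give up a tenth of her surplus for this. A buyer with utility $\ln(1+z)$ and a surplus of a million will give up about three quarters of it. A little uncertainty is therefore worth a great deal to the seller, provided it reaches the buyers with high values. In a first-price auction the only uncertainty comes from rivals, and a buyer far in the tail has almost no rivals to fear. A secret reserve lets the seller put the uncertainty where it pays.

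\subsection{Our Results and Techniques}

Let $K(u)$ be the largest number of doublings of wealth, not necessarily consecutive, over which $u$ grows by a total factor of at most $e$. For strictly increasing $u$ with finite slope at zero, we show that the worst-case ratio of the first-price auction is $\Theta(K(u))$. The second-price auction has the same ratio up to a constant. Since $K(u)=\infty$ for exponential and logarithmic utility, the conjecture fails for both. The theorem of \cite{FHH13} depends on exact satiation: a slope of $\eps$ beyond the cap turns the factor $5$ into $\Omega(\log(1/\eps))$.

On the positive side, secret reserves give a constant approximation for every concave utility and regular distribution, in every equilibrium. For exponential utility we also obtain a \emph{prior-independent} constant approximation, which was the aim of \cite{FHH13}.

Our bound on the optimal revenue resembles the duality argument of Nikolova, Pountourakis and Yang \cite{NPY18} for risk-loving buyers. They divide the multiplier of each incentive constraint by a utility increment, so that the multipliers no longer form a flow. They then examine the dual constraints for winning and for losing as functions of the payment. We use the multiplier $1/u(t)$ for type $t$, which makes the allocation terms telescope. What remains is a budget of constant size, and raising the payment of type $v$ by one unit consumes about $u'(v)/u(v)$ of it. A secret reserve faces the same budget, because its distribution function cannot exceed one. Matching the two budgets gives the approximation.

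\section{Related Work}

Matthews \cite{Mat83} and Maskin and Riley \cite{MR84} characterize optimal auctions for symmetric risk-averse buyers. Gershkov et al.\ \cite{GMSZ22} treat constant risk aversion outside expected utility. The closest work to ours is \cite{FHH13}, which also gives a simple $3$-approximation for asymmetric capacitated buyers. Feng, Hartline and Li \cite{FHL} show that posted prices lose at most a factor $e$ for a single buyer with any concave utility, under an assumption on values stronger than regularity. For regular values, posted prices can lose an unbounded factor \cite{FHH13,FHL19}.

The idea that a hidden reserve helps against risk-averse bidders is due to Li and Tan \cite{LT17}. They compare hidden and announced reserves when the seller has a private value. Balzer and Rosato \cite{BR22} study secret random reserves for loss-averse bidders, and Pease and Whitmeyer \cite{PW26} study when risk aversion raises bids. These papers do not give approximation guarantees.

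The dual of \cite{NPY18} builds on that of Cai, Devanur and Weinberg \cite{CDW16}. Our step from one buyer to many uses the standard ex ante threshold and correlation gap \cite{CHMS10,Yan11}. Our analysis of the plain auction uses deviation arguments in the style of \cite{HHT14}.

\section{Problem Statement}

A seller offers one item to $n$ buyers. Their values $v_i\ge0$ are independent and bounded, and $Q_i(p)=\Pr[v_i\ge p]$. Buyer $i$ maximizes $\E[u_i(v_iX-P)]$, where $X\in\{0,1\}$ is her allocation and $P$ her payment. Each $u_i:\R\to\R\cup\{-\infty\}$ is concave, non-decreasing and known to the seller. It is finite and continuous on $[0,\infty)$, with $u_i(0)=0$ and $u_i(z)>0$ for $z>0$.

\textbf{Notation.} We drop the index $i$ when convenient, and write $v_{\max}=\max_iv_i$. Let $u'$ be the right derivative and put $\sigma=u'/u$. The function $\sigma$ is non-increasing on $(0,\infty)$, and its reciprocal is the ``fear of ruin'' of \cite{AK77}. Concavity of $u$ and of $\ln u$ gives, for $0<a<b$,
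\begin{equation}\label{eq:chord}
(b-a)\sigma(b)\le 1-\frac{u(a)}{u(b)},\qquad \ln\frac{u(b)}{u(a)}\le(b-a)\sigma(a).
\end{equation}
The first inequality also holds for $a=0$.

\subsection{Direct Mechanisms and the Benchmark}

Let $\OPT$ be the supremum of the revenue over Bayesian incentive compatible (BIC) and interim individually rational (IR) mechanisms with $P\ge0$. Payments may be random and unbounded, and losers may be charged. For a single buyer we write $\Rev$ in place of $\OPT$. If type $v$ wins with probability $x(v)$ and pays $\rho(v)$ in expectation, then IR and Jensen's inequality give
\begin{equation}\label{eq:ir}
\rho(v)\le v\,x(v).
\end{equation}

The condition $P\ge0$ follows \cite{NPY18,FHL}. The benchmark of \cite{FHH13} differs: losers pay nothing and a winner pays at most her value, but a winner may be subsidized. Our lower bound for the first-price auction uses mechanisms allowed by both benchmarks. Theorems~\ref{thm:secret}(b) and~\ref{thm:cara} also hold against both. Theorems~\ref{thm:secret}(a) and~\ref{thm:plain}(a) are proved only for $P\ge0$.

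\subsection{First-Price Auctions with Secret Reserves}

The seller announces distribution functions $H_1,\dots,H_n$ and secretly draws independent reserves $r_i\sim H_i$. Each buyer abstains or submits a bid in $[0,\infty)$. A bid of buyer $i$ is \emph{eligible} if it is at least $r_i$. The highest eligible bid wins and is paid, with ties broken uniformly at random. The reserves are \emph{public} if they are deterministic, and the auction is \emph{plain} if they are all zero.

An equilibrium is a Bayes--Nash equilibrium, possibly mixed and asymmetric. Our bounds hold for every equilibrium, and we do not prove existence. Theorem~\ref{thm:secret} stays true if bids are confined to a finite set containing the possible reserves, and then an equilibrium exists \cite{MW85}. Our hard instances for the first-price auction are symmetric with a smooth positive density, which is the classical setting of \cite{MR84}.

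\subsection{Revenue Curves and Risk Attitudes}

Let $\pi(p)=pQ(p)$, and let $M=\sup_p\pi(p)$ be the best posted-price revenue. A distribution is \emph{regular} if it is atomless and $R(q)=q\cdot\max\{p:Q(p)\ge q\}$ is concave. In that case $\pi$ is quasi-concave.

A utility has \emph{non-increasing absolute risk aversion} (NIARA) if it is continuous on its domain, $0$ is interior to the domain, and on the interior $u'>0$ and $-u''/u'$ exists and is non-increasing. Examples are $1-e^{-\alpha z}$, $\ln(1+z)$, and the other utilities of constant relative risk aversion with positive initial wealth.

\begin{definition}
Let $\eta(V)=\ln\big(u(2V)/u(V)\big)\in[0,\ln2]$. Call a finite set $S$ of integer powers of two \emph{flat} if $\sum_{V\in S}\eta(V)\le1$. Let $K(u)\in[1,\infty]$ be the supremum of $|S|$ over flat sets.
\end{definition}

\subsection{Overview of Main Theorems and Results}

The first result resolves the conjecture.

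\begin{restated}[Restatement of Theorem~\ref{thm:plain}]
Let $u$ be strictly increasing with $u'(0)<\infty$, and let $n\ge2$. Over regular i.i.d.\ values, the worst-case ratio of the first-price auction is $\Theta(K(u))$, with or without public reserves.
\end{restated}

The second shows that secrecy removes the dependence on $u$.

\begin{restated}[Restatement of Theorem~\ref{thm:secret}]
With suitable secret reserves, every equilibrium earns at least $\OPT/59$ if the distributions are regular, and at least $\OPT/8$ if the utilities are NIARA.
\end{restated}

\section{Secret Reserves for a Single Buyer}

A single buyer facing $H$ chooses $b$ to maximize $H(b)u(v-b)$. We first work out what the seller can earn in this way, and then prove a matching bound on $\Rev$.

\subsection{Sub-optimality of Public Reserves}

\begin{example}
Let $u(z)=\ln(1+z)$ and $Q(p)=1/p$ on $[1,2^{2L}]$. A public reserve earns at most $1$. Now draw the reserve from $\{2^L,\dots,2^{2L-1}\}$ with $H(2^k)=u(2^{k+1})/u(2^{2L})\ge1/2$. Raising a bid from $2^{k-1}$ to $2^k$ multiplies the chance of winning by $u(2^{k+1})/u(2^k)$. If $v\ge2^{k+1}$, it divides the utility of winning by less than that. Such a buyer bids at least $2^k$, so the revenue is at least $\frac12\sum_k2^{k-1}2^{-k-1}=L/8$.
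\end{example}

\subsection{Staircase Reserves}

\begin{definition}
A \emph{staircase} consists of bids $0=b_0<b_1<\dots<b_L$ and thresholds $t_1\le\dots\le t_L$ with $t_j>b_j$. Its \emph{gain} and \emph{cost} are
\[
G=\sum_{j\ge1}(b_j-b_{j-1})Q(t_j),\qquad \Lambda=\sum_{j\ge2}\lambda_j,\quad\text{where }\lambda_j=\ln\frac{u(t_j-b_{j-1})}{u(t_j-b_j)}.
\]
A distribution $H$ \emph{supports} the staircase if its support is $\{b_1,\dots,b_L\}$ and $H(b_j)>e^{\lambda_j}H(b_{j-1})$ for all $j\ge2$. Let $\beta(v)=\max\{b_j:t_j\le v\}$, with $\beta(v)=0$ if $v<t_1$. The \emph{secured revenue} is $\E[\beta(v)H(\beta(v))]$. We write $\SR$ for its supremum over all staircases and supporting $H$.
\end{definition}

Staircases with one step show that $\SR\ge M$. The next lemma justifies the name.

\begin{lemma}\label{lem:bid}
If $H$ supports a staircase and $v\ge t_j$, then $H(b)u(v-b)<H(b_j)u(v-b_j)$ for all $b<b_j$.
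\end{lemma}
\begin{proof}
For $2\le l\le j$ we have $v\ge t_l$, so concavity of $\ln u$ gives $u(v-b_{l-1})\le e^{\lambda_l}u(v-b_l)$. Hence $H(b_l)u(v-b_l)$ is positive and strictly increasing in $l\le j$. A bid in $[b_l,b_{l+1})$ is no better than $b_l$, and a bid below $b_1$ yields zero.
\end{proof}

\begin{lemma}\label{lem:stair}
Every staircase satisfies $\SR\ge G/(1+\Lambda)$. This bound is approached by initial segments of the staircase.
\end{lemma}
\begin{proof}
Pick $\ell_j>\lambda_j$ for $j\ge2$. For $m\le L$, the distribution given by $H^m(b_j)=\exp(-\sum_{j<l\le m}\ell_l)$, $j\le m$, supports the first $m$ steps. Let $s_m$ be its secured revenue. Put $\omega_m=1-e^{-\ell_{m+1}}$ for $m<L$, and $\omega_L=1$. For $j\le m<L$ we have $\omega_mH^m(b_j)=H^m(b_j)-H^{m+1}(b_j)$, so $\sum_{m\ge j}\omega_mH^m(b_j)=1$. Therefore $\sum_m\omega_ms_m\ge\E[\beta(v)]=G$. Since $\sum_m\omega_m\le1+\sum_j\ell_j$, letting $\ell_j\downarrow\lambda_j$ proves the claim.
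\end{proof}

\subsection{Duality Theory for Approximately Optimal Mechanisms}

Fix an incentive compatible and IR mechanism for one buyer. Let $(X_w,P_w)$ be the outcome of type $w$. For every $t>0$, whether or not it is in the support, define
\[
N(t)=\max\Big\{0,\ \sup_w\frac{\E[u(tX_w-P_w)]}{u(t)}\Big\}\in[0,1].
\]
For a type $w>0$ in the support, the maximum is attained by her own outcome. The constraint that $t>w$ does not imitate $w$, with multiplier $1/u(t)$, then reads
\begin{equation}\label{eq:ic}
N(t)-N(w)\ge\E[\Delta_{w,t}(X_w,P_w)],\qquad \Delta_{w,t}(X,P)=\frac{u(tX-P)}{u(t)}-\frac{u(wX-P)}{u(w)}.
\end{equation}
The functions $\Delta_{w,t}(1,\cdot)$ and $\Delta_{w,t}(0,\cdot)$ play the role of the winning and losing dual constraints in \cite{NPY18}. We only evaluate them where $u(wX-P)$ is finite.

Let $g_v=u(vX)-u(vX-P)$ be the disutility of the payment. It is non-negative, and non-increasing in $v$ by concavity. Since $u(vX)/u(v)=X$, the allocation terms cancel, and for all $0<w<t$,
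\begin{equation}\label{eq:mono}
\Delta_{w,t}(X,P)=\frac{g_w}{u(w)}-\frac{g_t}{u(t)}\ge g_w\Big(\frac1{u(w)}-\frac1{u(t)}\Big)\ge0.
\end{equation}
In particular, $N$ is non-decreasing. For types that are far enough apart, both dual constraints lie above the same linear function of the payment.

\begin{lemma}\label{lem:dual}
If $t\ge2w>0$ and $P\ge0$, then $\Delta_{w,t}(X,P)\ge P\big(\sigma(2w)-\sigma(t-w)\big)$.
\end{lemma}
\begin{proof}
Suppose first that $X=1$ and $P\le w$. Then $g_w\ge Pu'(w)$ and $g_t\le Pu'(t-w)$. As $u(t)\ge u(t-w)$, we get $\Delta_{w,t}\ge P(\sigma(w)-\sigma(t-w))$, which suffices.

Otherwise, each endpoint of $[wX-P,wX]$ is at most the corresponding endpoint of $[0,w]$. Comparing chords gives $g_w\ge Pu(w)/w$. By \eqref{eq:mono} and \eqref{eq:chord},
\[
\Delta_{w,t}\ge\frac Pw\Big(1-\frac{u(w)}{u(2w)}\Big)\ge P\sigma(2w).\qedhere
\]
\end{proof}

Expected payments need not be monotone in the value, so we apply \eqref{eq:ic} only at types where the payment sets a record. A \emph{chain} is a finite list of types $0<w_1<\dots<w_L$ in the support whose expected payments $\rho_j=\rho(w_j)$ satisfy $0=\rho_0<\rho_1<\dots<\rho_L$. We write $d_j=\rho_j-\rho_{j-1}$. The following discretization is proved in Appendix~\ref{app:single}.

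\begin{lemma}\label{lem:chain}
For every $\eps>0$ there is a chain with $\E[\rho(v)]\le\sum_jd_jQ(w_j)+\eps$.
\end{lemma}

\begin{lemma}[Budget]\label{lem:budget}
For every $\eps>0$ there are powers of two $V_1<\dots<V_L$ and numbers $d_j>0$ with $d_1+\dots+d_j\le V_j$ such that
\[
\E[\rho(v)]\le\sum_jd_jQ(V_j/2)+\eps\qquad\text{and}\qquad\sum_jd_j\,\sigma(2V_j)\le4.
\]
\end{lemma}
\begin{proof}
Take the chain of Lemma~\ref{lem:chain}. In each interval $(V/2,V]$, with $V$ a power of two, keep only its largest type. Relabel so that $w_j\in(V_j/2,V_j]$, and recompute the $d_j$. The step function $\sum_jd_j\one\{v>V_j/2\}$ dominates that of the original chain, which gives the first inequality. Also $\rho_j\le w_j\le V_j$ by \eqref{eq:ir}.

Put $\sigma_j=\sigma(2V_j)$ and $\sigma_{L+1}=0$. For $j<L$ let $z_j=w_j+2V_{j+1}$. By \eqref{eq:ic} and Lemma~\ref{lem:dual},
\[
N(z_j)-N(w_j)\ge\rho_j(\sigma_j-\sigma_{j+1}).
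\]
This also holds for $j=L$ with the convention $N(z_L)=1$. Indeed, Jensen's inequality and \eqref{eq:chord} give $1-N(w_L)\ge1-u(w_L-\rho_L)/u(w_L)\ge\rho_L\sigma_L$.

Whenever $j+4\le L$, we have $z_j\le\frac52V_{j+1}<V_{j+4}/2<w_{j+4}$. Since $N$ is non-decreasing with values in $[0,1]$, the left sides sum to at most $1$ within each residue class of $j$ modulo $4$. Hence $\sum_jd_j\sigma_j=\sum_j\rho_j(\sigma_j-\sigma_{j+1})\le4$.
\end{proof}

\begin{theorem}\label{thm:single}
If $\pi$ is quasi-concave, then $\Rev\le36\,\SR$ for every concave utility.
\end{theorem}
\begin{proof}
Take $V_j$ and $d_j$ from Lemma~\ref{lem:budget}. Form the staircase $b_j=(d_1+\dots+d_j)/2$, $t_j=\frac52V_j$. Then $t_j-b_j\ge2V_j$, so \eqref{eq:chord} gives $\lambda_j\le d_j\sigma(2V_j)/2$ and $\Lambda\le2$. By Lemma~\ref{lem:stair},
\[
\sum_jd_jQ(\tfrac52V_j)=2G\le6\,\SR.
\]
It remains to compare $Q(V/2)$ with $Q(\frac52V)$. Let $\pi^+(p)=\sup_{s\ge p}\pi(s)$, which is non-increasing with values in $[0,M]$. We claim that
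\[
Q(V/2)-5Q(\tfrac52V)=\frac{\pi(V/2)-\pi(\frac52V)}{V/2}\le\frac{\pi^+(V/2)-\pi^+(4V)}{V/2}.
\]
This is clear if $\pi(V/2)\le\pi(\frac52V)$. Otherwise quasi-concavity gives $\pi^+(4V)\le\pi(\frac52V)$, and the claim follows. Now $d_j\le V_j$, and each point lies in at most three of the intervals $(V_j/2,4V_j]$. Therefore
\[
\sum_jd_jQ(V_j/2)\le30\,\SR+2\sum_j\big(\pi^+(V_j/2)-\pi^+(4V_j)\big)\le30\,\SR+6M\le36\,\SR.\qedhere
\]
\end{proof}

The seller need not know the optimal mechanism to find the staircase. The proof uses only the linear constraints of Lemma~\ref{lem:budget}, so she can maximize $\sum_jd_jQ(V_j/2)$ subject to them, with one variable per power of two. The return per unit of budget is a discretization of $Q(p)u(p)/u'(p)$, which for linear $u$ is the usual revenue curve.

The budget also bounds the advantage of the optimal mechanism over a posted price.

\begin{corollary}\label{cor:K}
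For every distribution, $\Rev\le34\,K(u)\,M$ whenever $K(u)<\infty$.
\end{corollary}
\begin{proof}
Let $K=K(u)$ and $\theta_j=d_j/V_j\le1$. By \eqref{eq:chord}, $\eta(2V_j)\le2V_j\sigma(2V_j)$, so $\sum_j\theta_j\eta(2V_j)\le8$. At most $K$ indices have $\eta(2V_j)\le1/(K+1)$, since $K+1$ of them would give a flat set. Hence $\sum_j\theta_j\le K+8(K+1)\le17K$. Finally, $d_jQ(V_j/2)\le2M\theta_j$.
\end{proof}

\subsection{Beyond the Regularity Condition}

We needed quasi-concavity because Lemma~\ref{lem:dual} only compares distant types. Under NIARA the dual constraint is convex in the payment for every pair of types. In \cite{NPY18} convexity pushes payments to the extremes. Here we need a lower bound, so it reduces the analysis to deterministic payments.

\begin{lemma}\label{lem:niara}
If $u$ is NIARA, every chain satisfies
\[
\sum_{j\ge2}\frac{u(w_j-\rho_{j-1})-u(w_j-\rho_j)}{u(w_j)}\le1.
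\]
This uses only the constraints of types in the chain, and it uses $P\ge0$ only when $X=0$.
\end{lemma}

The proof is in Appendix~\ref{app:single}.

\begin{theorem}\label{thm:single-niara}
If $u$ is NIARA, then $\Rev\le4\,\SR$ for every distribution.
\end{theorem}
\begin{proof}
Take the chain of Lemma~\ref{lem:chain} and the staircase $b_j=\rho_j/2$, $t_j=w_j$. By concavity,
\[
u(w_j-b_{j-1})-u(w_j-b_j)\le\tfrac12\big(u(w_j-\rho_{j-1})-u(w_j-\rho_j)\big),\qquad u(w_j-b_j)\ge\tfrac12u(w_j).
\]
Using $\ln y\le y-1$, we see that $\lambda_j$ is at most the $j$-th term in Lemma~\ref{lem:niara}. Thus $\Lambda\le1$, and Lemma~\ref{lem:stair} gives $\sum_jd_jQ(w_j)=2G\le4\,\SR$.
\end{proof}

\section{First-Price Auctions with Multiple Buyers}

\subsection{An Example}

Our hard instances have $n\ge2$ symmetric buyers with
\[
Q_{c,D}(p)=\frac c{p+c}\Big(1-\frac pD\Big)\le\frac cp,\qquad 0<p\le D.
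\]
This distribution is regular. Indeed, with $\kappa=c/D$ its revenue curve is $R(q)=c\big(1+\kappa-q-\frac{\kappa(1+\kappa)}{q+\kappa}\big)$, which is concave. We bound the auction from above and the optimum from below.

\begin{lemma}\label{lem:low}
Let $u$ be strictly increasing. Under $Q_{c,D}$, every equilibrium with any public reserves earns at most $nc+2\sqrt{nc}\;\E[\sigma(v_{\max})^{-1/2}]$.
\end{lemma}
\begin{proof}
In equilibrium the winner almost surely pays at most her value. So for every $a>0$, the probability that some eligible bid is at least $a$ is at most $nc/a$.

Suppose buyer $i$ with value $v>0$ has a best response $b$ that wins with positive probability. Then $b\le v$. Put $a=\max\{r_i,\sqrt{nc/\sigma(v)}\}$, and suppose $b>a$. The bid $a$ wins with probability at least $1-nc/a$, so $u(v-b)\ge(1-nc/a)\,u(v-a)$. By \eqref{eq:chord},
\[
\frac{nc}a\ge1-\frac{u(v-b)}{u(v-a)}\ge(b-a)\sigma(v-a)\ge(b-a)\sigma(v).
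\]
Whether or not $b>a$, it follows that $b\le a+\frac{nc}{a\sigma(v)}\le r_i+2\sqrt{nc/\sigma(v)}$. The winner's reserve has expectation at most $\sum_ir_iQ_{c,D}(r_i)\le nc$, and $\sigma(v)\ge\sigma(v_{\max})$.
\end{proof}

\begin{lemma}\label{lem:high}
Let $S$ be flat, with $\min S\ge2nc$ and $D\ge4\max S$. Under $Q_{c,D}$, some BIC mechanism earns at least $nc|S|/66$. In it only the winner pays, and she pays between zero and her value.
\end{lemma}
\begin{proof}
Take the staircase whose bids are the elements of $S$, with $t_j=2b_j$. Then $\lambda_j\le\eta(b_j)$, so $\Lambda\le1$. Also $b_j-b_{j-1}\ge b_j/2$ and $Q_{c,D}(2b_j)\ge c/(8b_j)$, so $G\ge c|S|/16$. By Lemma~\ref{lem:stair}, some $H$ supported on an initial segment of $S$ secures at least $c|S|/33$.

Approach the buyers in a fixed order. Offer each the lotteries ``win with probability $H(b)$, and pay $b$ if you win'' for $b$ in the support of $H$. Stop as soon as someone accepts one. A buyer's report does not affect whether she is reached, so the mechanism is BIC. Types below $b_1$ decline, so each buyer is reached with probability at least $1-nc/b_1\ge1/2$. By Lemma~\ref{lem:bid}, a buyer who is reached pays at least $c|S|/33$ in expectation.
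\end{proof}

\begin{example}
Take two buyers with $u(z)=\ln(1+z)$, and let $c=1$ and $D=2^{2L+1}$ with $L\ge2$. Here $1/\sigma(v)=(1+v)\ln(1+v)$ and $\Pr[v_{\max}\ge p]\le2/p$. By Lemma~\ref{lem:low}, the first-price auction earns at most a constant independent of $D$. The set $\{2^L,\dots,2^{2L-1}\}$ is flat, because its $\eta$-values sum to $\ln\big(u(2^{2L})/u(2^L)\big)\le\ln2$. By Lemma~\ref{lem:high}, $\OPT=\Omega(\log D)$.
\end{example}

\subsection{The Secret-Reserve Auction}

Let $\tau=\sup\{p:\sum_iQ_i(p)\ge1\}$. Using private coins at atoms, choose independent events $A_i$ with $\{v_i>\tau\}\subseteq A_i\subseteq\{v_i\ge\tau\}$ whose probabilities $q_i$ sum to one. Let $\Rev_i$, $\SR_i$ and $M_i$ be the single-buyer quantities for the value $v_i\one_{A_i}$. The posted-price curve of this value is $\min\{pQ_i(p),pq_i\}$, which is quasi-concave if buyer $i$ is regular.

\begin{lemma}\label{lem:thresh}
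$\OPT\le\tau+\sum_i\Rev_i$, and $\tau\le\sum_iM_i$.
\end{lemma}
\begin{proof}
Fix a BIC and IR mechanism. The interim outcomes of buyer $i$ form a single-buyer mechanism, so her payments on $A_i$ contribute at most $\Rev_i$. By \eqref{eq:ir}, her other payments contribute at most $\tau\E[x_i(v_i)]$, and $\sum_i\E[x_i(v_i)]\le1$. For the second claim, note that $M_i\ge\tau q_i$.
\end{proof}

\begin{theorem}\label{thm:secret}
There are finitely supported secret reserves for which every equilibrium of the first-price auction earns at least
\begin{itemize}
\item[(a)] $\OPT/59$, if every distribution is regular and the utilities are arbitrary concave functions;
\item[(b)] $\OPT/8$, if every utility is NIARA and the distributions are arbitrary.
\end{itemize}
\end{theorem}
\begin{proof}
For each buyer, choose a staircase and a supporting $H_i$ whose secured revenue for $v_i\one_{A_i}$ is close to $\SR_i$. Let $\beta_i$ be the associated step function, and fix an equilibrium.

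Let $W_i(b)$ be the probability that a bid $b$ of buyer $i$ wins, given that it is eligible. This function is non-decreasing, and the bid gives utility $W_i(b)H_i(b)u_i(v_i-b)$. Consider a step $(b_j,t_j)$ of her staircase. If $W_i(b_j)>0$, Lemma~\ref{lem:bid} shows that every type $v_i\ge t_j$ strictly prefers $b_j$ to lower bids and to abstaining. If $W_i(b_j)=0$, then almost surely a rival makes an eligible bid of at least $b_j$. In both cases the revenue is almost surely at least $b_j$ on the event $\{v_i\ge t_j,\ r_i\le b_j\}$. So the revenue is almost surely at least $\max_iY_i$, where
\[
Y_i=\one_{A_i}\,\beta_i(v_i)\,\one\{r_i\le\beta_i(v_i)\}.
\]
The $Y_i$ are independent, and $\E[Y_i]$ is the secured revenue. For $s>0$ the sum $y=\sum_i\Pr[Y_i>s]$ is at most $1$. Hence $\Pr[\max_iY_i>s]\ge1-e^{-y}\ge(1-1/e)y$. Integrating over $s$ shows that the revenue is at least $(1-1/e)\sum_i\E[Y_i]$.

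Recall that $M_i\le\SR_i$. In case (a), Lemma~\ref{lem:thresh} and Theorem~\ref{thm:single} give $\OPT\le37\sum_i\SR_i$. In case (b), Theorem~\ref{thm:single-niara} gives $\OPT\le5\sum_i\SR_i$. Since $37/(1-1/e)<59$ and $5/(1-1/e)<8$, there is room to absorb the gap between $\E[Y_i]$ and $\SR_i$.
\end{proof}

In case (b), Lemma~\ref{lem:niara} allows negative payments to winners. The remaining steps bound the benchmark using only \eqref{eq:ir}. So part (b) also holds against the benchmark of \cite{FHH13}.

\subsection{The Approximation Ratio without Secret Reserves}

For symmetric regular buyers we have $q_i=1/n$, and everything can be compared with $\tau$. The next lemma is proved in Appendix~\ref{app:multi}.

\begin{lemma}\label{lem:sym}
For $n\ge2$ symmetric regular buyers, $\sum_iM_i\le2\tau$, and every equilibrium of the plain first-price auction earns at least $\tau/56$.
\end{lemma}

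\begin{theorem}\label{thm:plain}
Consider $n\ge2$ symmetric buyers with utility $u$. The implied constants below are absolute.
\begin{itemize}
\item[(a)] For every regular distribution, every equilibrium of the plain first-price auction earns $\Omega(\OPT/K(u))$.
\item[(b)] Let $u$ be strictly increasing with $u'(0)<\infty$. For every positive integer $k\le K(u)$, there is a regular distribution under which every equilibrium, with any public reserves, earns $O(\OPT/k)$.
\end{itemize}
\end{theorem}
\begin{proof}
For (a), Lemma~\ref{lem:thresh}, Corollary~\ref{cor:K} and Lemma~\ref{lem:sym} give $\OPT\le69K(u)\tau$, while the auction earns at least $\tau/56$.

For (b), fix a flat set $S$ of size $k$, put $D=4\max S$, and use $Q_{c,D}$ with $c\to0$. Since $0<u'(0)<\infty$, we have $v\sigma(v)\to1$ as $v\to0$. Fix $\delta>0$ such that $1/\sigma(v)\le2v$ on $(0,\delta]$. We have $\E[\sqrt{v_{\max}}]\le\int_0^\infty\min\{1,nc/s^2\}\,ds=2\sqrt{nc}$, so
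\[
\E[\sigma(v_{\max})^{-1/2}]\le2\sqrt{2nc}+\frac{nc}{\delta}\,\sigma(D)^{-1/2}.
\]
Here $\sigma(D)>0$ because $u$ is strictly increasing. By Lemma~\ref{lem:low}, the auction earns at most $(1+4\sqrt2+o(1))nc$, which is below $7nc$ for small $c$. By Lemma~\ref{lem:high}, $\OPT\ge nck/66$.
\end{proof}

The second-price auction earns $\Omega(\tau)$ on every symmetric regular instance, and at most $nc$ under $Q_{c,D}$. Its worst-case ratio is therefore also $\Theta(K(u))$.

\begin{corollary}
For every $n\ge2$, the worst-case ratio of the first-price auction over regular i.i.d.\ values is
\begin{itemize}
\item infinite for $1-e^{-\alpha z}$ with $\alpha>0$, for $\ln(1+z)$, and for $1-(1+z)^{1-\gamma}$ with $\gamma>1$;
\item $\Theta(1/(1-\gamma))$ for $(1+z)^{1-\gamma}-1$ with $0\le\gamma<1$;
\item $\Omega(\log(1/\eps))$ for $\min\{z,1\}+\eps\max\{z-1,0\}$ with $0<\eps<1$.
\end{itemize}
\end{corollary}
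\begin{proof}
In the first case $\eta(V)\to0$ as $V\to\infty$, so $K(u)=\infty$. In the second, $z\sigma(z)=\frac{(1-\gamma)z}{1+z-(1+z)^\gamma}$ is at least $1-\gamma$ and tends to $1-\gamma$. So $\eta(V)$ is at least $(1-\gamma)\ln2$ and tends to that value. In the third, $\eta(V)\le\eps V$ for $V\ge1$, so $\{1,2,\dots,2^{m-1}\}$ is flat whenever $2^m\le1/\eps$.
\end{proof}

\subsection{A Prior-Independent Auction for Exponential Utility}

The reserves in Theorem~\ref{thm:secret} depend on the value distributions. For exponential utility, the seller only needs to know the coefficient of risk aversion.

\begin{theorem}\label{thm:cara}
Consider $n\ge2$ symmetric regular buyers with $u(z)=1-e^{-\alpha z}$. The seller tosses a fair coin in public. On heads she runs the plain first-price auction. On tails she uses secret reserves drawn from the exponential distribution with rate $\alpha$. Every equilibrium earns $\Omega(\OPT)$, with an absolute constant.
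\end{theorem}

On tails we have $H=u$, and $u(b)u(v-b)$ is maximized at $b=v/2$. This extracts a constant fraction of all values above $1/\alpha$, while the plain auction covers the values below. The full proof is in Appendix~\ref{app:multi}.

\section{Conclusion}

Without exact satiation, the first-price auction is no better in the worst case than the second-price auction, and for the most common utility functions neither is a constant approximation. Secret reserves restore a constant guarantee under either regularity or NIARA. Appendix~\ref{app:both} shows that these assumptions cannot both be dropped, because the seller can then gain an unbounded factor by randomizing payments. We have not optimized the constants. We leave open the best constants, and whether Theorem~\ref{thm:secret}(a) extends to benchmarks that subsidize winners.

\appendix

\section{Missing Proofs for a Single Buyer}\label{app:single}

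\begin{proof}[Proof of Lemma~\ref{lem:chain}]
Put $\delta=\eps/2$. For integers $m\ge1$, let $S_m$ be the set of types with $\rho(v)\ge m\delta$. By \eqref{eq:ir}, only finitely many of these sets are non-empty, say $J$ of them. For each, pick $y_m\in S_m$ with $\Pr[v\in S_m,\ v<y_m]\le1/J$. This is possible by taking the minimum of $S_m$ if it exists, and otherwise a point close enough to the infimum.

Let $\bar\rho(v)=\max\{\rho(y_m):y_m\le v\}$, or $0$ if there is no such $m$. Since $v\ge y_m$ implies $\bar\rho(v)\ge m\delta$,
\[
\E[\rho(v)]\le\delta+\delta\sum_m\Pr[v\in S_m]\le2\delta+\delta\sum_mQ(y_m)\le\eps+\E[\bar\rho(v)].
\]
The jump points of $\bar\rho$ form a chain, and $\E[\bar\rho(v)]=\sum_jd_jQ(w_j)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:niara}]
NIARA says that $\ln u'$ is convex. So for $h\ge0$, the ratio $u'(s-h)/u'(s)$ is at least $1$ and non-increasing in $s$. Fix $0<w<t$ and let $\psi(p)=\Delta_{w,t}(1,p)$.

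First, $\psi$ is convex on its whole domain, including negative $p$. Indeed,
\[
\psi'(p)=u'(t-p)\left(\frac1{u(w)}\cdot\frac{u'(w-p)}{u'(t-p)}-\frac1{u(t)}\right),
\]
and both factors are non-negative and non-decreasing in $p$.

Second, $\Delta_{w,t}(0,p)\ge\psi(p)$ for $p\ge0$. The difference equals $\varphi(w)-\varphi(t)$, where
\[
\varphi(v)=\frac{u(v-p)-u(-p)}{u(v)}=\frac{\int_0^vu'(s-p)\,ds}{\int_0^vu'(s)\,ds}.
\]
This is a weighted average over $(0,v)$ of the non-increasing function $u'(s-p)/u'(s)$. So $\varphi$ is non-increasing.

By these two facts, \eqref{eq:ic} and Jensen's inequality, for $j<L$,
\[
N(w_{j+1})-N(w_j)\ge\frac{u(w_{j+1}-\rho_j)}{u(w_{j+1})}-\frac{u(w_j-\rho_j)}{u(w_j)}.
\]
Sum over $j<L$. IR gives $N(w_1)\ge0$, and Jensen's inequality gives $N(w_L)\le u(w_L-\rho_L)/u(w_L)$. After rearranging, the sum in the lemma is at most $u(w_1-\rho_1)/u(w_1)\le1$.
\end{proof}

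\section{Missing Proofs for Multiple Buyers}\label{app:multi}

\begin{proof}[Proof of Lemma~\ref{lem:sym}]
For $q\le1/n$, concavity and $R(1)\ge0$ give $R(1/n)\ge(1-1/n)R(q)\ge R(q)/2$. Hence $M_i=\sup_{q\le1/n}R(q)\le2\tau/n$.

Fix an equilibrium, and let $T$ be the probability that the revenue is at least $\tau/8$. A buyer with value $v\ge\tau$ who bids $\tau/8$ gets utility at least $(1-T)\,u(v-\tau/8)\ge\frac78(1-T)\,u(v)$. Her equilibrium utility is at most $u(v)$ times her probability of winning. So she wins with probability at least $\frac78(1-T)$. Each buyer has value at least $\tau$ with probability $1/n$, so summing over buyers gives
\[
\tfrac78(1-T)\le\Pr[v_{\max}\ge\tau]=1-(1-1/n)^n\le\tfrac34.
\]
Thus $T\ge1/7$, and the revenue is at least $\tau/56$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cara}]
Let $Z=\E[v_{\max}\one\{v_{\max}>1/\alpha\}]$. We first bound the optimum. By \eqref{eq:ir}, the types above $1/\alpha$ pay at most $Z$ in total. The types outside the events $A_i$ pay at most $\tau$ in total.

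For the remaining types of buyer $i$, apply Lemma~\ref{lem:chain} to the value $v_i\one_{A_i}\one\{v_i\le1/\alpha\}$. Its posted-price revenue is at most $M_i$. Lemma~\ref{lem:niara} and concavity give $\sum_{j\ge2}d_j\sigma(w_j)\le1$. For $w\le1/\alpha$ we have $w\sigma(w)=\alpha w/(e^{\alpha w}-1)\ge1/(e-1)$. Together with $d_1\le w_1$, this gives $\sum_jd_j/w_j\le e$. So these types pay at most $eM_i$. By Lemma~\ref{lem:sym},
\[
\OPT\le Z+(1+2e)\tau.
\]
This argument also allows negative payments to winners.

On heads, the revenue is at least $\tau/56$. On tails, define $W_i$ as in the proof of Theorem~\ref{thm:secret}, and let $a_i=\inf\{b:W_i(b)>0\}$. A bid $b$ gives utility $W_i(b)u(b)u(v_i-b)$, and $u(b)u(v_i-b)<u(v_i/2)^2$ for $b<v_i/2$. So a type with $v_i/2>a_i$ bids at least $v_i/2$. If $a_i>0$, then almost surely a rival makes an eligible bid of at least $a_i$, which covers the types with $v_i/2\le a_i$.

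Hence the revenue is almost surely at least $v_i/2$ whenever $r_i\le v_i/2$. Applying this to the buyer with the highest value, the expected revenue on tails is at least
\[
\E\big[\tfrac12v_{\max}\,u(v_{\max}/2)\big]\ge\tfrac12(1-e^{-1/2})Z\ge Z/6.
\]
The overall revenue is at least $\tau/112+Z/12=\Omega(\OPT)$.
\end{proof}

\section{Sub-optimality without Regularity or NIARA}\label{app:both}

\begin{theorem}
For every integer $L\ge2$ there is a single buyer, with a strictly increasing concave utility and a finitely supported distribution, for whom every secret reserve earns at most $32\,\Rev/L$.
\end{theorem}
\begin{proof}
Let $\theta=1/(8L)$, $B=(8L)^L$ and $y=1/(2B)$. There are $B$ blocks of $L$ types. For $1\le m\le B$ and $1\le i\le L$, write $j=(m-1)L+i$ and set
\[
e_j=4^m\theta^{i-1},\qquad\gamma_j=2^je_j,\qquad w_j=\gamma_1+\dots+\gamma_j,\qquad w_0=0.
\]
Let $u$ have slope $2^{-j}$ on $[w_{j-1},w_j]$, and extend it linearly at both ends. Then $u(w_j)=e_1+\dots+e_j\in[4^m,2\cdot4^m]$. Put $h_j=2^ju(w_j)$, so that $h_j\ge w_j$ and $h_{j+1}\ge2h_j$. The value is supported on $w_1,\dots,w_{BL}$, with $Q(w_j)=h_1/h_j$. In particular, $\Pr[v=w_j]\ge h_1/(2h_j)$.

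\emph{Secret reserves earn at most $2h_1$.} Fix $H$ and a best response $a_j$ for each type, and put $x_j=H(a_j)$. Mixed responses are averages of such choices. Call $j$ a record if $a_jx_j$ is positive and exceeds the expected payment of every lower type. For consecutive records $l<j$ we have $a_l<a_j\le w_j$ and $x_l\le x_j$. Moreover,
\[
x_j\,u(w_j-a_j)\ge x_l\,u(w_j-a_l)\ge x_l\big(u(w_j-a_j)+2^{-j}(a_j-a_l)\big).
\]
Hence $x_l(a_j-a_l)\le h_j(x_j-x_l)$, and so $a_jx_j-a_lx_l\le2h_j(x_j-x_l)$. The last bound also holds for the first record, with $x_l=0$. Multiplying by $Q(w_j)$ and summing over the records bounds the revenue by $2h_1$.

\emph{Random payments earn at least $Lh_1/16$.} Let $c_j=4^my\big(1-\frac{i-1}{2L}\big)$. Lottery $j$ awards the item with probability $\xi_m=\frac12+my$. With total probability $c_j/e_j\le\frac12$, and only upon winning, it charges $\gamma_j$. Otherwise it charges nothing. Its expected payment is $2^jc_j$, which increases with $j$ and is at least $yh_j/4$.

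Type $w_j$ gets utility $\xi_mu(w_j)-c_j\ge(\xi_m-y)u(w_j)$ from lottery $j$. This is non-negative, and it is at least her utility from any lottery of an earlier block. Now let $l<j$ be in the same block. Then
\[
w_j-w_l\le\gamma_l\sum_{k\ge1}(2\theta)^k\le\frac{\gamma_l}{2L},\qquad\text{so}\qquad u(w_j)-u(w_j-\gamma_l)\ge e_l\Big(1-\frac1{2L}\Big).
\]
The payment of lottery $l$ therefore costs her at least $c_l(1-\frac1{2L})\ge c_{l+1}\ge c_j$ in utility. So she weakly prefers lottery $j$ to every earlier lottery and to declining.

Offer all the lotteries, and give each type her favorite one of largest index. This mechanism is incentive compatible and IR, and type $w_j$ pays at least $yh_j/4$ in expectation. The revenue is at least $BL\cdot yh_1/8=Lh_1/16$.
\end{proof}

\end{document}
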